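\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\SLE}{\mathrm{SLE}}

\begin{document}

\title{A shortcut through Albuquerque}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kozma and Yadin proved that the Laplacian-$\infty$ path on $\Z^2$ runs along a
coordinate axis forever, provided its target is not too close to the axes. We
give a short proof of their theorem. It replaces the coupling, the escape
estimates, the Harnack inequality and the invariance principle by one explicit
test function, a combination of six translates of the potential kernel.
\end{abstract}

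\section{Introduction}

The Laplacian-$\alpha$ random walks of Lyklema, Evertsz and Pietronero
\cite{LEP86} are self-avoiding paths steered by a harmonic function. For a
finite non-empty $I\subset\Z^2$ and a vertex $w\notin I$, write $f_{w,I}(z)$ for
the probability that simple random walk from $z$ reaches $w$ before $I$. A path
with target $w$ which has so far visited the set $I$ moves to a neighbor $z$ of
its tip with probability proportional to $f_{w,I}(z)^\alpha$.

For $\alpha=1$ one obtains loop-erased random walk \cite{L87}, which converges
to $\SLE_2$ \cite{LSW04}. A heuristic argument of Lawler \cite{L06} predicts the
limit $\SLE_{6/(2\alpha+1)}$ in general. Kozma and Yadin \cite{KY11} tested this
prediction at $\alpha=\infty$, where the rule becomes greedy.

\begin{dfn*}[Laplacian-$\infty$ path]
Fix a target $w\in\Z^2\setminus\{0\}$ and put $\gamma_0=0$. Once
$I=\{\gamma_0,\dots,\gamma_t\}$ is known, $\gamma_{t+1}$ is drawn uniformly from
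those neighbors of $\gamma_t$ at which $f_{w,I}$ is largest. The path stops if
it reaches $w$.
\end{dfn*}

One would expect such a path to head for $w$, as $\SLE_0$ does. They found that
it does not.

\begin{thm}[Kozma and Yadin]\label{thm:main}
There is an absolute constant $C$ for which the Laplacian-$\infty$ path from
$(0,0)$ with target $(a,b)\in\Z^2$ behaves as follows. When $a>|b|\ge C$, almost
surely $\gamma_t=(t,0)$ for every $t$. When $a=b\ge C$, the path is either
$((t,0))_{t\ge0}$ or $((0,t))_{t\ge0}$, each with probability $1/2$.
\end{thm}

The difficulty is to show that, at the tip of a segment, going forward beats
turning, uniformly in the length of the segment and in the position of the
target. In \cite{KY11} this is done by coupling two walks by reflection. The
coupling leaves an error term, and most of the work goes into bounding it. That
bound uses Kesten's estimate for escaping a slit, an estimate for escaping a
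line, the Harnack inequality, the invariance principle and a topological case
analysis in an annulus.

The proof below uses none of these. In particular, it needs no estimate for a
walk killed on a segment or a line. Apart from recurrence, its only input is the
classical expansion \eqref{eq:g} of the potential kernel of the whole plane.

Here is the idea, in complex notation and with the tip at $0$. The function
$f=f_{w,I}$ is the potential of positive charges on $I$, balanced by a negative
charge at $w$. We never estimate these charges. Instead we look for a linear
combination of values of $f$ to which every charge contributes with the right
sign. Seen from far away, $f(1)-f(i)$ is a derivative in the direction $1-i$.
Since $f\ge0$ and $f(0)=0$, we can only decrease it by subtracting
\[
\frac{f(3N)-f(0)}{3N}+\frac43\cdot\frac{f(-iN)-f(0)}{N},
\]
and this turns the direction into $(1-i)-(1-\frac43i)=\frac13i$. An upward
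derivative gets a positive contribution from a target high above the axis.
Distant charges on the axis do not affect it to first order, and a line of
calculus shows that what remains of their contribution is positive. Finally, a
small multiple of $f(-1)-f(0)=0$ corrects the sign for the charge at the tip.

\subsection{Generalizations and limitations}

The argument does not need the past to be an interval. Any finite subset of the
non-positive axis containing $0$ and $-1$ will do. It also gives a uniform gap:
\eqref{eq:gap} and the trivial bound $f(3N)\ge4^{-3N}f(1)$ show that
$f(1)>(1+c)f(i)$ for an absolute $c>0$. Kozma and Yadin obtain such a gap for
all large $|w|$. We obtain it only for large $|\Im w|$, which is all that
Theorem \ref{thm:main} requires. No attempt is made to optimize $C$.

\subsection{Acknowledgements}

The induction that reduces the theorem to a comparison at the tip is taken from
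\cite{KY11}. So is the use of reflections for the first step, of which Lemma
\ref{lem:closer} is an analytic form. Lemma \ref{lem:charges} is classical
potential theory (compare Spitzer \cite[\S14]{S76}), and is proved here for the
reader's convenience. Building test functions from the potential kernel is a
standard technique, see for example \cite{P21}. What this note adds is the
functional \eqref{eq:L} and the resulting proof of Lemma \ref{lem:main}.

\section{Proof}

\subsection*{Notation.}

We identify $\Z^2$ with $\Z+i\Z$, and write
$\Delta u(z)=\frac14\sum_{z'\sim z}u(z')-u(z)$. The function $f_{w,I}$ takes
values in $[0,1]$, vanishes on $I$, equals $1$ at $w$, and is harmonic
($\Delta f_{w,I}=0$) elsewhere. A harmonic function on all of $\Z^2$ which is
bounded on one side is constant, because non-negative martingales converge and
the walk is recurrent.

The potential kernel is $A(z)=\sum_{n\ge0}(p_n(0)-p_n(z))$, where $p_n$ is the
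law at time $n$ of simple random walk from $0$. It is invariant under the
lattice symmetries fixing $0$, and it satisfies $A(0)=0$, $A(1)=1$,
$\Delta A=\mathbf 1_{\{0\}}$ and $A(z)=\frac2\pi\log|z|+\kappa+O(|z|^{-2})$ for
a constant $\kappa$. The expansion is due to St\"ohr \cite{St50}; see also
\cite[Theorem 4.4.4]{LL10} or \cite{KS04}. We work with
$g=\frac\pi2(A-\kappa)$, so that
\begin{equation}\label{eq:g}
\Delta g=\tfrac\pi2\mathbf 1_{\{0\}},\qquad
g(z)=\log|z|+O(|z|^{-2})\quad(z\ne0).
\end{equation}

Two standard facts come first.

\begin{lem}\label{lem:charges}
Let $I\subset\Z^2$ be finite and non-empty, and let $w\notin I$. There are
$\beta\in\R$ and numbers $m_y\ge0$, not all zero, such that
\begin{equation}\label{eq:charges}
f_{w,I}(z)=\beta+\sum_{y\in I}m_y\bigl(g(z-y)-g(z-w)\bigr)
\qquad\text{for all }z\in\Z^2.
\end{equation}
\end{lem}

\begin{proof}
Write $f=f_{w,I}$. For $y\in I\cup\{w\}$ put $m_y=\frac2\pi\Delta f(y)$, and let
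$M$ be the sum of these numbers. By \eqref{eq:g}, the function
$f(z)-\sum_{y\in I\cup\{w\}}m_yg(z-y)$ is harmonic on $\Z^2$ and equals
$-M\log|z|+O(1)$ at infinity. It is therefore bounded on one side, hence
constant. This forces $M=0$, and \eqref{eq:charges} follows. For $y\in I$ we
have $m_y\ge0$, since $f\ge0=f(y)$. These numbers do not all vanish, since $f$
is not constant.
\end{proof}

\begin{lem}\label{lem:closer}
Let $e\ne e'$ be neighbors of $0$. For every $z\in\Z^2$, the difference
$u(z)=g(z-e')-g(z-e)$ has the same sign (positive, zero or negative) as
$|z-e'|-|z-e|$.
\end{lem}

\begin{proof}
The perpendicular bisector $\ell$ of $e$ and $e'$ is an axis or a diagonal.
Reflection in $\ell$ is a lattice symmetry which changes the sign of $u$. So
$u=0$ on $\ell$, and it suffices to show that $u>0$ on the connected set
$H=\{z\in\Z^2:|z-e|<|z-e'|\}$. All neighbors of points of $H$ lie in
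$H\cup\ell$. By \eqref{eq:g}, $\Delta u\le0$ on $H$, $\Delta u(e)<0$, and
$u\to0$ at infinity. The minimum principle gives $u\ge0$ on $H$. A zero of $u$
in $H$ would then spread from neighbor to neighbor until it reached $e$,
contradicting $\Delta u(e)<0$.
\end{proof}

The next lemma is the main one. It says that a path which has started straight
stays straight.

\begin{lem}\label{lem:main}
There is an absolute constant $C\ge1$ with the following property. If $I$ is
finite, $\{0,-1\}\subset I\subset\{0,-1,-2,\dots\}$ and $\Im w\ge C$, then
$f=f_{w,I}$ satisfies
\[
f(1)>f(i)>f(-i).
\]
\end{lem}

\begin{proof}
For real $y$ we have $g(i-y)=g(-i-y)$. Hence \eqref{eq:charges} and Lemma
\ref{lem:closer} give the second inequality:
\[
f(i)-f(-i)=\bigl(g(w+i)-g(w-i)\bigr)\sum_{y\in I}m_y>0.
\]

For the first, take an integer $N\ge25$, put $\eps=N^{-1/2}\le\frac15$, and
define a linear functional by
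\begin{equation}\label{eq:L}
\begin{split}
Lu={}&u(1)-u(i)+\eps\bigl(u(-1)-u(0)\bigr)\\
&-\frac{1-\eps}{3N}\bigl(u(3N)+4u(-iN)-5u(0)\bigr).
\end{split}
\end{equation}
Our test function is $\Phi(y)=L[g(\,\cdot-y)]$. It depends on $N$, but not on
$I$ or $w$. We claim that $N$ and $C$ can be chosen so that
\begin{equation}\label{eq:signs}
\Phi(-k)>0\ \text{ for }k=0,1,2,\dots,
\qquad
\Phi(w)<0\ \text{ for }\Im w\ge C.
\end{equation}
Granting this, apply $L$ to \eqref{eq:charges}. Since $L$ annihilates constants
and $f(0)=f(-1)=0$, we get
\begin{equation}\label{eq:gap}
f(1)-f(i)-\frac{1-\eps}{3N}\bigl(f(3N)+4f(-iN)\bigr)
=\sum_{y\in I}m_y\bigl(\Phi(y)-\Phi(w)\bigr)>0.
\end{equation}
As $f\ge0$, it follows that $f(1)>f(i)$.

It remains to check \eqref{eq:signs}. On the axis, the definition of $\Phi$
reads
\begin{equation}\label{eq:axis}
\begin{split}
\Phi(-k)={}&g(k+1)-g(k+i)+\eps\bigl(g(k-1)-g(k)\bigr)\\
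&-\frac{1-\eps}{3N}\bigl(g(k+3N)+4g(k-iN)-5g(k)\bigr).
\end{split}
\end{equation}

\medskip\noindent\emph{Large $k$.}
For $k\ge2$, every argument of $g$ in \eqref{eq:axis} has modulus at least
$k/2$. Replacing $g$ by $\log|\cdot|$ therefore costs $O(k^{-2})$, uniformly in
$N$. The first line becomes $(1-\eps)/k+O(k^{-2})$, and so, uniformly in $N$,
\[
\Phi(-k)=\frac{1-\eps}{3N}\,F(N/k)+O(k^{-2}),
\]
where $F(s)=3s-\log(1+3s)-2\log(1+s^2)$. Now $F(0)=0$, and for $s>0$,
\[
F'(s)=\frac{9s}{1+3s}-\frac{4s}{1+s^2}
=\frac{s\bigl((3s-2)^2+1\bigr)}{(1+3s)(1+s^2)}>0.
\]
Also $F(s)\sim\frac52s^2$ as $s\to0$ and $F(s)\sim3s$ as $s\to\infty$. Thus
$F(s)\ge c\min(s,s^2)$ for all $s>0$, and
\[
k^2\,\Phi(-k)\ge c_1\min(k,N)-C_1,
\]
with absolute constants $c,c_1,C_1>0$. Consequently there is an absolute
constant $K$ such that $\Phi(-k)>0$ whenever $k\ge K$ and $N\ge K$.

\medskip\noindent\emph{Small $k$.}
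Fix $0\le k<K$ and let $N\to\infty$. The second line of \eqref{eq:axis} is
$O(N^{-1}\log N)=o(\eps)$. If $k\ge1$, then $\Phi(-k)\to g(k+1)-g(k+i)$, which
is positive by Lemma \ref{lem:closer} because $k+1>|k+i|$. If $k=0$, then
$g(1)=g(i)$ and $g(-1)-g(0)=\frac\pi2$, so $\Phi(0)=\frac\pi2\eps+o(\eps)$.
Only finitely many $k$ are involved, so a single large $N\ge K$ gives the first
half of \eqref{eq:signs}. Fix this $N$, which is an absolute constant.

\medskip\noindent\emph{The target.}
For each of the six points $z$ appearing in \eqref{eq:L}, \eqref{eq:g} gives
\[
g(z-w)=\log|w|-\Re(z/w)+O(|w|^{-2})\qquad\text{as }|w|\to\infty.
\]
The functional $L$ has real coefficients and annihilates constants, and its
value on the function $z\mapsto z$ is
\[
1-i-\eps-(1-\eps)\bigl(1-\tfrac43i\bigr)=\tfrac13(1-4\eps)\,i.
\]
Since $\Re(i/w)=\Im w/|w|^2$, we conclude that
\[
|w|^2\,\Phi(w)=-\tfrac13(1-4\eps)\,\Im w+O(1).
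\]
As $\eps\le\frac15$, this is negative once $\Im w$ exceeds an absolute constant.
This proves \eqref{eq:signs}.
\end{proof}

Only the first step is left.

\begin{lem}\label{lem:first}
For any target $w\ne0$, the vertex $\gamma_1$ is uniform among the neighbors of
$0$ that are closest to $w$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:charges}, $f_{w,\{0\}}(e)=\beta+m_0(g(e)-g(w-e))$ with
$m_0>0$. The value $g(e)$ is the same for all four neighbors $e$ of $0$. So the
maximizers of $f_{w,\{0\}}(e)$ are the minimizers of $g(w-e)$, and by Lemma
\ref{lem:closer} these are the minimizers of $|w-e|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C$ be given by Lemma \ref{lem:main}. After reflecting in the real axis if
necessary, the target is $w=a+ib$ with $a\ge b\ge C$. By Lemma \ref{lem:first},
$\gamma_1=1$ if $a>b$, while $\gamma_1$ is uniform on $\{1,i\}$ if $a=b$. In the
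latter case, reflection in the diagonal fixes $w$ and exchanges $1$ and $i$. It
is thus enough to show that $\gamma_1=1$ forces $\gamma_t=t$ for all $t$.

Suppose that $t\ge1$ and $\gamma_s=s$ for $0\le s\le t$. Move the origin to
$\gamma_t$. The past becomes $\{-t,\dots,-1,0\}$ and the target becomes $w-t$,
whose imaginary part is still $b\ge C$. By Lemma \ref{lem:main}, the
corresponding function $f$ satisfies $f(1)>f(i)>f(-i)\ge0=f(-1)$. Hence
$\gamma_{t+1}=t+1$, which completes the induction.
\end{proof}

\end{document}
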